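\documentclass[11pt,a4paper]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\title{Strong edge-colouring without one odd cycle length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Ne\v{s}et\v{r}il (1985) conjectured that graphs of maximum degree $d$ have strong chromatic index at most $1.25d^2$, the value attained by blow-ups of the $5$-cycle. We prove this for large $d$ whenever one fixed subgraph of such a blow-up is excluded, and in fact obtain the bound $(1.24+o(1))d^2$. In particular, the conjecture holds for large $d$ in graphs without any one cycle length $\ell\ge 4$. We also show that, for odd $\ell$ and large $d$, the largest strong chromatic index of a $C_\ell$-free graph is $(1+O((\log \ell)/\ell))d^2$. This is an approximate form, for long odd cycles, of a conjecture of Mahdian (2000), and it extends the recent asymptotic bound of Luo, Yu and Zhou for bipartite graphs.
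\end{abstract}

\section{Introduction}\label{sec:intro}

Two distinct edges of a (finite, simple) graph $G$ {\em conflict} if they share an end or are joined by an edge, that is, if they are adjacent in the square $L(G)^2$ of the line graph. The {\em strong chromatic index} $\chi'_s(G)$ is the chromatic number of $L(G)^2$. A graph is {\em $H$-free} if it has no subgraph isomorphic to $H$. A {\em blow-up} of a graph is obtained by replacing its vertices with independent sets and its edges with complete bipartite graphs.

We are concerned with the following question. How large can $\chi'_s(G)$ be if $G$ has maximum degree at most $d$ and avoids one fixed cycle $C_\ell$, or more generally one fixed graph $H$? Greedy colouring uses at most $2d^2$ colours. On the other side, $\chi'_s(K_{d,d})=d^2$, and for even $d$ the blow-up of $C_5$ with parts of size $d/2$ needs $1.25d^2$ colours. Let us recall what else is known.

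With nothing excluded, Erd\H{o}s and Ne\v{s}et\v{r}il, cf.~\cite{Erd88}, conjectured that $1.25d^2$ colours always suffice. Molloy and Reed~\cite{MoRe97} were the first to lower the coefficient $2$ for large $d$. It was later brought down to $1.772$~\cite{HJK22} and $1.73$~\cite{DHJKV26}, and most recently to $1.3332$ by Wang~\cite{Wan26}. The conjectured bound for the clique number of $L(G)^2$ has been proved by Lu, Qiao, Ying and Song~\cite{LQYS26}.

For bipartite $H$, the order of magnitude drops to $O(d^2/\log d)$. This is due to Mahdian~\cite{Mah00} for $H=C_4$ and to Vu~\cite{Vu02} in general; see~\cite{BBDX26} for the leading constant. Kang and Pirot~\cite{KaPi18} studied the exclusion of one cycle length for colourings at every distance, and determined the order of magnitude for all but finitely many $\ell$ at each distance. For the strong chromatic index and odd $\ell$ the order is $d^2$, so what is at stake is the coefficient.

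For $\ell=5$, Mahdian~\cite{Mah00} conjectured that the coefficient is $1$. This strengthens the conjecture of Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST89} that $d^2$ colours suffice for bipartite graphs, which Luo, Yu and Zhou~\cite{LYZ26} have now proved asymptotically. Cliques of $L(G)^2$ under such cycle restrictions were treated in~\cite{CKP20}. For colouring $C_5$-free graphs, or even graphs of large odd girth, we know of no earlier bound below the general one.

Our first result takes the coefficient below that of Erd\H{o}s and Ne\v{s}et\v{r}il for every $H$ for which this is possible.

\begin{theorem}\label{thm:H}
Let $H$ be a fixed subgraph of a blow-up of $C_5$. Every $H$-free graph of maximum degree at most $d$ has strong chromatic index at most $(1.24+o(1))d^2$ as $d\to\infty$.
\end{theorem}

Our second result determines the limit of the coefficient for long odd cycles.

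\begin{theorem}\label{thm:long}
There is an absolute constant $C$ such that, for every odd $\ell\ge3$ and all $d$ large enough in terms of $\ell$, the largest strong chromatic index of a $C_\ell$-free graph of maximum degree at most $d$ lies between $d^2$ and $(1+C(\log \ell)/\ell)d^2$.
\end{theorem}

If $H$ is not as in Theorem~\ref{thm:H}, then the blow-ups of $C_5$ are themselves $H$-free. Moreover, every cycle other than the triangle lies in a blow-up of $C_5$. So we have the following.

\begin{corollary}\label{cor:EN}
\leavevmode
\begin{enumerate}
\item For each $\ell\ge4$, the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture holds for all $C_\ell$-free graphs of large enough maximum degree.
\item Given $H$, there is $c<1.25$ such that $\chi'_s(G)\le cd^2$ for all $H$-free $G$ of large enough maximum degree $d$ if and only if $H$ is a subgraph of a blow-up of $C_5$.
\end{enumerate}
\end{corollary}

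Put differently, a graph of large degree that violates the conjecture, or nearly does so, must contain a large blow-up of $C_5$. We do not settle the conjecture itself, even for triangle-free graphs, and we do not reach the coefficient $1$ for any fixed odd $\ell$. Since bipartite graphs are $C_\ell$-free for all odd $\ell$, Theorem~\ref{thm:long} does imply the bound $(1+o(1))d^2$ of~\cite{LYZ26}.

The proof of Theorem~\ref{thm:H} rests on a general colouring lemma, which we prove in Section~\ref{sec:lemma}. Given an upper bound $D$ on the maximum degree of a graph, call a vertex set $S$ a {\em $\delta$-clique} if each vertex of $S$ has at most $\delta D$ non-neighbours in $S$. For a weight function $w$, write $w(S)=\sum_{v\in S}w(v)$.

\begin{lemma}\label{lem:colour}
Let $0<\eps,\delta<1/2$ and let $D$ be large enough. Let $J$ be a graph of maximum degree at most $D$, and $k$ an integer with $(1/2+\eps)D\le k\le D$. Set $w(v)=1/(2k-\deg v)$ if $\deg v\ge k$, and $w(v)=0$ otherwise. If $w(S)\le1-\eps$ for every $\delta$-clique $S$ of $J$, then $\chi(J)\le k+\eps D$.
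\end{lemma}

This is a relative of the fractional form of Reed's bound~\cite{MoRe02}, in which large cliques are tolerated provided that most of their vertices have small degree. To apply it to $L(G)^2$, we show in Section~\ref{sec:proofs} that the edges in a large $\delta$-clique lie in many $4$-cycles of $G$. We have not tried to optimise the constant $1.24$.

The proof of Theorem~\ref{thm:long}, also in Section~\ref{sec:proofs}, is independent of Lemma~\ref{lem:colour}. It draws induced matchings from randomly ordered stars. Orderings of one side of a bipartite graph are used in~\cite{LYZ26}, and random star forests in~\cite{Wan26}. Our process needs no bipartition: when there are no short odd cycles, the obstructions at the two ends of an edge are independent.

\section{A colouring lemma}\label{sec:lemma}

Throughout, we use the Lov\'asz Local Lemma in its symmetric form: finitely many events, each of probability at most $p$ and each mutually independent of all but at most $1/(4p)$ others, can be avoided simultaneously. Besides the Chernoff bounds, cf.~\cite{MoRe02}, we need two tail estimates, both for $x>0$. If $Z_1,\dots,Z_n$ are independent and non-negative with sum $Z$, then~\cite{Mau03}
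\begin{align}\label{eqn:lowertail}
\Pr(Z\le \E Z-x)\le\exp\Big(-\frac{x^2}{2\sum_i\E Z_i^2}\Big).
\end{align}
If $Y$ is a sum of $n$ indicators that are functions of independent random variables, and each variable influences at most $r$ of the indicators, then~\cite{GLSS15}
\begin{align}\label{eqn:read}
\Pr(Y\ge\E Y+x)\le\exp\Big(-\frac{2x^2}{rn}\Big).
\end{align}

For Lemma~\ref{lem:colour}, we colour as many vertices as possible and then spread the uncoloured vertices out by random exchanges. Cliques are controlled by means of containers, in the manner of Kleitman and Winston~\cite{KlWi82}.

\begin{proof}[Proof of Lemma~\ref{lem:colour}]
For every $v$ we have $w(v)\le1/(2\eps D)$, and so the closed neighbourhood $N[v]$ has weight at most $1/\eps$.

For a non-empty clique $X$, let $T(X)=\bigcap_{x\in X}N[x]$ and
\[
S(X)=\{v\in T(X) : |T(X)\setminus N[v]|\le\delta D\}.
\]
Each $S(X)$ is a $\delta$-clique. Every non-empty clique $Q$ is contained in some $S(X)$ with $|X|\le1+2/\delta$. Indeed, start with one vertex of $Q$, and keep adding to $X$ a vertex of $Q\setminus S(X)$ while there is one. We always have $Q\subseteq T(X)$, and each addition shrinks $T(X)$ by more than $\delta D$. Let $\mathcal S$ consist of all closed neighbourhoods and all the sets $S(X)$ with $|X|\le1+2/\delta$.

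Call a proper partial $k$-colouring of $J$ {\em maximum} if it colours as many vertices as possible. Consider such a colouring and its set $U$ of uncoloured vertices. Each $v\in U$ sees all $k$ colours on its neighbours. Hence $\deg v\ge k$ and $w(v)\ge1/D$, and at least $2k-\deg v$ colours occur exactly once on $N(v)$. Fix a set $I(v)$ of exactly $2k-\deg v=1/w(v)$ such colours. For $i\in I(v)$, let $b(v,i)$ be the neighbour of $v$ with colour $i$. For any vertex $z$, the set
\[
Q_z=\{v\in U : z=b(v,i)\text{ for some }i\in I(v)\}
\]
is a clique. Otherwise we could uncolour $z$ and give its colour to two vertices of $Q_z$.

Let $u_0=\eps^2/4$, $\zeta=\eps u_0/2$ and $\gamma=\eps^2/8$. We say that the colouring is {\em $u$-spread} if
\[
w(U\cap S)\le u\,w(S)+\zeta\qquad\text{for all }S\in\mathcal S.
\]
Every maximum colouring is $1$-spread. We claim that, if some maximum colouring is $u$-spread with $u_0\le u\le1$, then some maximum colouring is $(1-\gamma\eps/4)u$-spread.

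To see this, first note that by the container property
\begin{align}\label{eqn:Qz}
w(Q_z)\le u(1-\eps)+\zeta\le u(1-\eps/2)\qquad\text{for all }z.
\end{align}
Activate each pair $(v,i)$ with $v\in U$ and $i\in I(v)$ independently with probability $\gamma w(v)$. An active pair $(v,i)$ is {\em good} if no pair $(v',i)$ with $v'\in N(v)$ is active. Every $v$ that has a good pair picks one, say $(v,i)$; we colour $v$ with $i$ and uncolour $b(v,i)$. The resulting colouring is proper and the number of coloured vertices has not fallen, so it is again maximum. Let $U'$ be its uncoloured set.

Fix $S\in\mathcal S$ and write $a=w(U\cap S)$. Let $Y_0$ be the sum of $w(b(v,i))$ over the active pairs with $b(v,i)\in S$. Let $Y_1$ and $Y_2$ be the sums of $w(v)$ over the good pairs and the active pairs, respectively, with $v\in S$. Let $Y_3$ be the total weight of the vertices of $S$ that have an active pair. The vertices of $S$ that become coloured have weight at least $Y_1-Y_2+Y_3$, so
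\[
w(U'\cap S)\le a+Y_0-Y_1+Y_2-Y_3 .
\]
By~\eqref{eqn:Qz}, $\E Y_0=\gamma\sum_{z\in S}w(z)w(Q_z)\le\gamma u(1-\eps/2)w(S)$. Moreover, $\E Y_1\ge\gamma(1-\gamma/\eps)a$, $\E Y_2=\gamma a$ and $\E Y_3\ge(\gamma-\gamma^2)a$. Thus $\E(Y_1-Y_2+Y_3)\ge\gamma(1-\eps/4)a$.

Each of $Y_0,Y_2,Y_3$ has mean $O(1)$ and is a sum of independent non-negative terms of size $O(1/D)$. So it is within $D^{-1/3}$ of its mean, except with probability $\exp(-\Omega(D^{1/3}))$. The contributions of the $k$ colours to $Y_1$ are independent. Each has second moment $O(1/D^2)$, since the number of active pairs $(v,i)$ with $v\in S$ and $i$ given is a sum of independent indicators with mean at most $1$. So~\eqref{eqn:lowertail} gives the same estimate for the lower tail of $Y_1$.

If $S\subseteq N[x]$, these variables involve only pairs $(v,i)$ with $v$ within distance $2$ of $x$. Each bad event therefore depends on $D^{O(1/\delta)}$ others. By the Local Lemma, there is an outcome in which, for all $S\in\mathcal S$,
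\begin{align*}
w(U'\cap S)&\le\big(1-\gamma(1-\eps/4)\big)(u\,w(S)+\zeta)+\gamma u(1-\eps/2)w(S)+4D^{-1/3}\\
&\le(1-\gamma\eps/4)u\,w(S)+\zeta.
\end{align*}
This proves the claim.

By iterating the claim, we obtain a $u_0$-spread maximum colouring. For this colouring, $|U\cap N[v]|\le(u_0/\eps+\zeta)D\le\eps D$ for all $v$. We finish by colouring $U$ greedily with at most $\eps D$ new colours.
\end{proof}

\section{Proofs of Theorems~\ref{thm:H} and~\ref{thm:long}}\label{sec:proofs}

In this section, $G$ has maximum degree at most $d$. For an edge $e=ab$, let $h(e)$ be the number of pairs $(c,x)\in N(b)\times N(a)$ such that $cx$ is an edge. Up to $O(d)$, this is the number of $4$-cycles through $e$. The degree of $e$ in $L(G)^2$ satisfies
\begin{align}\label{eqn:degree}
\deg e\le2d^2-h(e).
\end{align}
Indeed, $\sum_{x\in N(a)}\deg_Gx+\sum_{c\in N(b)}\deg_Gc\le2d^2$. This sum counts every edge in conflict with $e$ at least once, and an edge counted $j$ times contributes at most $\lfloor j/2\rfloor$ to $h(e)$.

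For Theorem~\ref{thm:H}, we need to know that few edges of a near-clique in $L(G)^2$ can have small $h(e)$. We use a standard consequence of a theorem of Erd\H{o}s~\cite{Erd64}: if $H$ is a fixed subgraph of a blow-up of $C_j$, then an $H$-free graph on $n$ vertices has $o(n^j)$ cycles of length $j$. For $0<\theta\le7/4$, let
\[
\Phi(\theta)=\frac{\theta^2}{7}\Big(\frac52+\log\frac{7}{4\theta}\Big),
\]
where the logarithm is natural. The asymptotic notation in the next lemma refers to an arbitrary sequence of instances with $d\to\infty$.

\begin{lemma}\label{lem:fourcycles}
Fix $0<\theta\le7/4$ and a subgraph $H$ of a blow-up of $C_5$. Suppose that $G$ is $H$-free, and that $F$ is a set of $O(d^2)$ edges of $G$, all but $o(d^4)$ pairs of which conflict. Then
\[
\sum_{e\in F}\big(\theta d^2-h(e)\big)\le(\Phi(\theta)+o(1))d^4 .
\]
\end{lemma}

\begin{proof}
There is nothing to prove if $|F|=o(d^2)$, so by passing to a subsequence we may assume that $|F|=\Omega(d^2)$. We proceed in four steps.

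\medskip\noindent{\em Passing to a bipartite graph.}
Let $\eta\to0$ slowly, and let $W$ be the set of vertices incident with at least $\eta d$ edges of $F$, so that $|W|=O(d/\eta)$. Since $H$ lies in blow-ups of both $C_3$ and $C_5$, the graph $G[W]$ has $o(d^3)$ triangles and $o(d^5)$ cycles of length $5$, provided $\eta$ tends to $0$ slowly enough.

A {\em link} between two disjoint edges is an edge of $G$ that joins them. Given $e\in F$, only $O(d)$ edges meet $e$, and at most $2\eta d^2$ edges $f\in F$ have a link to $e$ whose end in $f$ lies outside $W$. So all but $o(d^4)$ pairs in $F$ are disjoint and have a link in $G[W]$. Fix one such link for each of these pairs. Orient the edges of $F$ arbitrarily. Call a link {\em even} if it joins a head to a tail, and {\em odd} otherwise.

Take a triple of edges of $F$ in which every pair has a fixed link. The three links, together with those edges of the triple that are met at both ends, form a cycle in $G[W]$ of length at most $6$. Along this cycle we switch between heads and tails at every edge except the odd links. So the length has the same parity as the number of odd links. A triangle arises in this way from at most $d^3$ triples, and a $5$-cycle from at most $5d$. Hence all but $o(d^6)$ triples have three fixed links, an even number of which are odd.

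By averaging, some $e_0\in F$ forms such a triple with all but $o(d^4)$ pairs. Reverse each edge whose fixed link to $e_0$ is odd. Now all but $o(d^4)$ pairs in $F$ have an even link.

Let $A$ and $B$ be disjoint copies of $V(G)$, with $a\in A$ adjacent to $b\in B$ whenever $ab\in E(G)$. We work in this bipartite graph for the rest of the proof, placing the tail of each edge of $F$ in $A$ and its head in $B$. The maximum degree is at most $d$, and each $e\in F$ lies in at most $h(e)$ cycles of length $4$. For all but $o(d^4)$ pairs $ab,cx\in F$ with $a,c\in A$, we have $b\in N(c)$ or $x\in N(a)$.

\medskip\noindent{\em Two tournaments.}
Write $N_F(v)$ for the set of vertices joined to $v$ by an edge of $F$, and let $p_v=|N_F(v)|$. Let $\eta'\to0$ slowly enough for the estimates below, and let $A'=\{a\in A:p_a\ge\eta'd\}$, so that $|A'|=O(d/\eta')$. Let $F_0$ be the set of edges of $F$ with tail outside $A'$. Counting pairs in $F_0$ gives $|F_0|^2\le2\eta'd^2|F_0|+o(d^4)$. Hence
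\begin{align}\label{eqn:mass}
\sum_{a\in A'}p_a=|F|-o(d^2).
\end{align}

For distinct $a,c\in A'$, let $r(a,c)=|N_F(a)\setminus N(c)|$. By the first step, $\sum r(a,c)r(c,a)=o(d^4)$. Choose a tournament on $A'$ in which $a\to c$ implies $r(a,c)\le r(c,a)$. Then $\sum_{a\to c}r(a,c)^2=o(d^4)$, and by the Cauchy--Schwarz inequality
\begin{align}\label{eqn:nested}
\sum_{a\to c}r(a,c)=o(d^3).
\end{align}
Let $s_a$ be the out-degree of $a$. Counting edges between $N_F(a)$ and the out-neighbours of $a$ gives $s_ap_a-\sum_{c:\,a\to c}r(a,c)\le dp_a$. Since $p_a\ge\eta'd$, it follows that
\begin{align}\label{eqn:outdegree}
\sum_{a\in A'}(s_a-d)_+=o(d^2),
\end{align}
where $x_+=\max\{x,0\}$. Define $B'\subseteq B$ and a tournament on $B'$ in the same way. Put
\[
T_A=\sum_{a\in A'}p_a^2s_a\qquad\text{and}\qquad T_B=\sum_{b\in B'}p_b^2s_b .
\]

\medskip\noindent{\em Counting $4$-cycles.}
For an arc $a\to c$, let $X=N_F(a)\cap N(c)$. Each pair $\{b,x\}\subseteq X$ gives a $4$-cycle $abcx$ whose two edges at $a$ belong to $F$. Charge this cycle $3/2$ if it has exactly three edges in $F$, and $2$ otherwise. The first case requires exactly one of $b,x$ to lie in $N_F(c)$, so it occurs for at most $|X|^2/4$ pairs. The total charged on account of this arc is therefore at least
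\[
2\binom{|X|}{2}-\frac{|X|^2}{8}=\frac78|X|^2-|X| .
\]
Do likewise for the arcs on $B'$.

A $4$-cycle is charged at most once from each side. If it has exactly two edges in $F$, then it cannot be charged from both sides, as these two edges cannot meet in both $A$ and $B$. So the total charge of a $4$-cycle is at most its number of edges in $F$. Since $|X|=p_a-r(a,c)$, we deduce from~\eqref{eqn:nested} that
\begin{align}\label{eqn:charge}
\sum_{e\in F}h(e)\ge\frac78(T_A+T_B)-o(d^4).
\end{align}

\medskip\noindent{\em Optimising.}
Let $\kappa=2\theta/7\le1/2$ and define
\[
\psi(x)=\begin{cases}
2\kappa-x&\text{if }0\le x\le\kappa,\\
\kappa^2/x&\text{if }\kappa\le x\le1/2,\\
\kappa^2(3-2x)_+&\text{if }x\ge1/2.
\end{cases}
\]
For $0\le p\le1$ and $x\ge0$, we have
\begin{align}\label{eqn:psi}
2\kappa p-p^2x\le\psi(x)+(x-1)_+ .
\end{align}
Indeed, the left-hand side is at most $2\kappa-x$ if $x\le\kappa$, and at most $\kappa^2/x$ otherwise. On $[1/2,1]$ we have $1/x\le3-2x$, while for $x\ge1$ the right-hand side is at least $\kappa^2$.

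Any $n$ vertices of a tournament have out-degrees summing to at least $\binom n2$. So, for $0\le t\le3/2$,
\[
\frac1d\sum_{a\in A'}\Big(t-\frac{s_a}{d}\Big)_+\le\frac1{d^2}\max_n\Big(tdn-\binom n2\Big)\le\frac{t^2}{2}+O\Big(\frac1d\Big),
\]
and $t^2/2=\int_0^\infty(t-x)_+\,dx$. The function $\psi$ is convex and vanishes for $x\ge3/2$. It is thus a mixture of the functions $x\mapsto(t-x)_+$ with $0\le t\le3/2$, of total mass $-\psi'(0)=1$. Consequently
\[
\frac1d\sum_{a\in A'}\psi\Big(\frac{s_a}{d}\Big)\le\int_0^\infty\psi(x)\,dx+o(1)=\kappa^2\Big(\frac52+\log\frac1{2\kappa}\Big)+o(1).
\]
Now sum~\eqref{eqn:psi} over $a\in A'$ with $p=p_a/d$ and $x=s_a/d$. By~\eqref{eqn:mass} and~\eqref{eqn:outdegree},
\[
2\kappa d^2|F|-T_A\le\Big(\kappa^2\Big(\frac52+\log\frac1{2\kappa}\Big)+o(1)\Big)d^4 .
\]
The same holds for $T_B$. Adding the two inequalities, multiplying by $7/8$ and using~\eqref{eqn:charge} completes the proof.
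\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
We apply Lemma~\ref{lem:colour} to $J=L(G)^2$ with $D=2d^2$, $k=\lceil1.24d^2\rceil$ and any fixed $0<\eps\le0.002$. Let $S$ be a $\delta$-clique of $J$, and let $F=\{e\in S:w(e)>0\}$. For $e\in F$, write $x_e=h(e)/d^2$. By~\eqref{eqn:degree}, we have $x_e\le0.76$ and $w(e)\le d^{-2}/(0.48+x_e)$. For $0\le x\le0.76$,
\[
\frac1{0.48+x}\le1.186\,(1.44-x)+1.88\,(0.2-x)_+ ;
\]
by convexity it is enough to check this at $x=0$, $0.2$ and $0.76$.

Apply Lemma~\ref{lem:fourcycles} to $F$ with $\theta=1.44$, and to $\{e\in F:x_e<0.2\}$ with $\theta=0.2$. As $\Phi(1.44)<0.7984$ and $\Phi(0.2)<0.0267$, we get
\[
w(S)\le1.186\,\Phi(1.44)+1.88\,\Phi(0.2)+o(1)\le0.9972+o(1),
\]
where the error tends to $0$ as $\delta\to0$ and $d\to\infty$. So there is a fixed $\delta>0$ such that, for all large $d$, every $\delta$-clique has weight at most $0.998$. Lemma~\ref{lem:colour} gives $\chi'_s(G)\le k+2\eps d^2$, and $\eps$ can be taken arbitrarily small.
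\end{proof}

We turn to Theorem~\ref{thm:long}. The excluded cycle enters the proof only through the following count.

\begin{lemma}\label{lem:oddcycles}
Let $3\le j\le\ell$, with $j$ and $\ell$ odd. If $G$ is $C_\ell$-free, then each vertex of $G$ lies on at most $j\ell d^{j-2}$ cycles of length $j$.
\end{lemma}

\begin{proof}
Suppose that $v$ lies on more. Consider the sequences $(x_1,\dots,x_{j-1})$ such that $vx_1\dots x_{j-1}$ is a cycle. For each coordinate, group together the sequences that agree outside that coordinate. There are at most $jd^{j-2}$ groups in all. Repeatedly delete the members of any non-empty group with fewer than $\ell$ remaining members. Some sequences survive, and each coordinate of a survivor can be given at least $\ell$ values so as to obtain a survivor.

Starting from a survivor $(a_1,b_1,x_3,\dots,x_{j-1})$, alternately change the first and second coordinates to vertices not used before. This yields a cycle $va_1b_1a_2b_2\dots a_sb_sx_3\dots x_{j-1}$ of length $j+2(s-1)=\ell$, a contradiction.
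\end{proof}

From now on, $\ell$ is a fixed large odd integer, $G$ is $C_\ell$-free, and $d$ is large in terms of $\ell$. Let $m=\lfloor\ell/4\rfloor$, and define $\eta>0$ by $\eta^3(1+\eta)^m=1$. Then $\eta=O((\log\ell)/\ell)$, and we assume that $\eta<1/100$. Set
\[
K=\lceil\log^4d\rceil,\qquad q=\frac{K}{(1+\eta)d},\qquad\lambda_j=\eta(1+\eta)^{j-1},
\]
so that $\lambda_1=\eta$ and $\lambda_{m+1}=\eta^{-2}$.

A {\em pattern} is an outcome of the following experiment. Sample each vertex of $G$ independently with probability $q$. From the subgraph induced by the sample, delete simultaneously all vertices that have degree more than $K$ or lie on an odd cycle of length at most $\ell$. Call the remaining graph $\Gamma$, and let $W_1=V(\Gamma)$. In {\em phase $j$}, for $j=1,\dots,m+1$, mark each vertex of $W_j$ independently with probability $\lambda_j/K$. Obtain $W_{j+1}$ from $W_j$ by removing the marked vertices and their neighbours.

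For $j\le m$, an edge $ab$ of $G[W_j]$ is a {\em star edge of phase $j$}, with {\em centre} $b$ and {\em leaf} $a$, if $b$ is the only vertex of $N(a)\cup N(b)$ marked in phase $j$. Each vertex is the leaf of at most one star edge. For $v\in V(\Gamma)$, let $Z(v,j)$ be the set of star edges of phase at most $j$ whose leaf lies in $N(v)$. Thus $|Z(v,j)|\le K$. If $e$ is a star edge of phase $j$ with leaf $a$, put
\[
y(e)=1-|Z(a,j)|/K .
\]
For all other edges of $G$, put $y(e)=0$.

The next two lemmas say that $y$ is spread almost evenly over $G$, and that it can be realised by a random induced matching.

\begin{lemma}\label{lem:pattern}
There are numbers $\sigma(e)\ge0$ such that $\sum_{e\ni v}\sigma(e)\le\eta^2d$ for every vertex $v$, and $\E\,y(e)\ge(1-5\eta-\sigma(e))K/d^2$ for every edge $e$.
\end{lemma}

\begin{proof}
Given that both ends of $e$ are sampled, let $\sigma(e)$ be the probability that either $e\notin E(\Gamma)$ or both ends lie in $W_{m+2}$. Fix a vertex $a$ and consider $\sum_{b\in N(a)}\sigma(ab)$.

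Deletions because of large degree contribute $o(d)$, by the Chernoff bound. For deletions because of a cycle of odd length $j\le\ell$, we distinguish whether the cycle contains one or both of $a,b$. By Lemma~\ref{lem:oddcycles}, these contribute
\[
O(d\cdot d^{j-2}q^{j-1}+d^{j-2}q^{j-2})=O(K^\ell)=o(d).
\]
If $a\in W_{m+1}$ has $x$ neighbours in $W_{m+1}$, then the expected number of edges at $a$ in $G[W_{m+2}]$ is at most $x\exp(-\lambda_{m+1}x/K)\le\eta^2K/2$. So the last possibility contributes at most $q^{-2}\cdot q\eta^2K/2=(1+\eta)\eta^2d/2$. This proves the first assertion.

Now fix $e=ab$, and let $P_j=(N(a)\cup N(b))\cap W_j$. Let $D_j=|P_j|$ if $a,b\in W_j$, and $D_j=0$ otherwise. Say that $e$ {\em dies in phase $j$} if it lies in $G[W_j]$ but not in $G[W_{j+1}]$. This requires a mark in $P_j$, so it has probability at most $(\lambda_j/K)\E D_j$.

Let $j\le m$. Condition on the history before phase $j$, assuming $a,b\in W_j$, and on the marks of phase $j$ outside $P_j$. Let $R_a$ be the set of vertices in $N(a)\cap W_j$ that are adjacent to none of those marks, and define $R_b$ similarly. These sets are disjoint, as $\Gamma$ has no triangle. If $P_j$ receives no mark, then $D_{j+1}=|R_a|+|R_b|$; otherwise $D_{j+1}=0$. If $b$ is the only mark in $P_j$, then $e$ is a star edge with leaf $a$. No vertex of $R_a$ is then a leaf in a phase up to $j$, so $y(e)\ge|R_a|/K$. The same holds with $a$ and $b$ exchanged. Each of these last two events is at least $\lambda_j/K$ times as likely as the event that $P_j$ receives no mark. Hence
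\begin{align*}
\E\,y(e)\ge\sum_{j=1}^m\frac{\lambda_j}{K^2}\,\E D_{j+1}
&\ge\frac1{(1+\eta)K}\sum_{j=2}^{m+1}\Pr(e\text{ dies in phase }j)\\
&\ge\frac{q^2(1-2\eta-\sigma(e))}{(1+\eta)K}.
\end{align*}
Here we used that an edge of $\Gamma$ dies in phase $1$ with probability at most $2\eta$. The second assertion follows from the choice of $q$.
\end{proof}

\begin{lemma}\label{lem:matching}
Fix a pattern, a number $p>0$, and a set $E'\subseteq E(G)$ such that $|E'\cap Z|\le p(|Z|+\eta K)$ for every set $Z=Z(v,j)$ of the pattern. Then there is a random induced matching $M$ of $G$, consisting of star edges in $E'$, such that
\[
\Pr(e\in M)\ge\frac{y(e)}{(1+\eta)^2pK}\qquad\text{for all }e\in E'.
\]
Moreover, $M$ is a function of independent choices made at the vertices, and whether $e\in M$ depends only on the choices within distance $\ell$ of $e$.
\end{lemma}

\begin{proof}
Let $\pi=1/((1+\eta)pK)$, so that $\pi|E'\cap Z(v,j)|\le1$ for all $v$ and $j$. Going through the phases in order, each centre will {\em propose} at most one of its star edges in $E'$, in such a way that each of these edges is proposed with probability exactly $\pi$.

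Suppose that this has been done before phase $j$. Let $b$ be a centre of phase $j$ with $n_b\ge1$ star edges in $E'$. Call $b$ {\em free} if no edge proposed in an earlier phase has its leaf in $N(b)$. By the union bound, the probability $\beta_b$ that $b$ is free satisfies
\[
\beta_b\ge1-\pi\big(|E'\cap Z(b,j)|-n_b\big)\ge\pi n_b .
\]
If $b$ is free, then with probability $\pi n_b/\beta_b$ it proposes one of its $n_b$ edges, chosen uniformly. Otherwise it proposes nothing. This gives the required probabilities. Note that $\beta_b$ is a constant, determined by the pattern and $E'$.

A proposed edge of phase $j$ with leaf $a$ is put in $M$ if no edge of $Z(a,j)$ is proposed. Let us check that $M$ is an induced matching. Take distinct $ab,a'b'\in M$, with centres $b\ne b'$ and phases $j\le j'$. Neither $a'$ nor $b'$ is adjacent to $b$: if $j<j'$ this is because $N(b)$ was removed in phase $j$, and if $j=j'$ it follows from the definition of a star edge. In particular, the two edges are disjoint. Next, $a$ is not adjacent to $b'$: if $j<j'$ this is because $b'$ is free, and if $j=j'$ it again follows from the definition. Finally, $a$ is not adjacent to $a'$, since otherwise $ab\in Z(a',j')$.

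It remains to estimate $\Pr(ab\in M)$ for a star edge $ab\in E'$ of phase $j$ with leaf $a$. By induction on $j$, whether $ab$ is proposed depends only on the choices at vertices joined to $b$ by a walk in $\Gamma$ of even length at most $2j-2$. Likewise, whether an edge of $Z(a,j)$ is proposed depends only on the choices at vertices joined to $a$ by a walk in $\Gamma$ of even length at most $2j$. A vertex of both kinds would give a closed walk in $\Gamma$ of odd length at most $4j-1\le\ell$, which is impossible. So the two events are independent, and
\[
\Pr(ab\in M)\ge\pi\big(1-\pi|E'\cap Z(a,j)|\big)\ge\frac{\pi\,y(ab)}{1+\eta}.\qedhere
\]
\end{proof}

We now assemble these matchings into a colouring by a nibble with a bounded number of rounds.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
The lower bound is given by $K_{d,d}$. For the upper bound, the greedy estimate $2d^2$ lets us assume that $\ell$ is large. Let $p_t=(1-\eta)^t$, and let $T$ be the least integer with $p_T\le\eta$, so that $T\le\eta^{-2}$. Put $\xi=\eta p_T/T$. For $t=0,\dots,T-1$, reserve $\lceil\eta p_td^2\rceil$ new colours for round $t$. This makes at most $d^2+T$ colours in all.

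First give each colour $i$ its own independent pattern, with associated function $y_i$. We want the following to hold.
\begin{enumerate}
\item\label{item:spread} For each round $t$ and edge $e$, the sum of $y_i(e)$ over the colours of round $t$ is at least $\eta p_tK(1-6\eta-\sigma(e))$.
\item\label{item:overlap} For each vertex $v$ and any two distinct colours, at most $\log d$ neighbours of $v$ are sampled in both patterns.
\end{enumerate}
An instance of~\ref{item:spread} fails with probability $\exp(-\Omega(K))$, by Lemma~\ref{lem:pattern} and the Chernoff bound. An instance of~\ref{item:overlap} fails with probability at most $(dq^2)^{\log d}$. Each instance is determined by the choices within distance $O(\ell)$, and so depends on $d^{O(\ell)}$ others. By the Local Lemma we may fix patterns that satisfy both properties.

Next we construct sets $E(G)=E_0\supseteq E_1\supseteq\dots\supseteq E_T$. Every edge of $E_t\setminus E_{t+1}$ is either coloured in round $t$ or {\em set aside}. We maintain
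\begin{align}\label{eqn:invariant}
\deg_{E_t}(v)\le(p_t+t\xi)d\qquad\text{and}\qquad|E_t\cap Z|\le p_t|Z|+t\xi K
\end{align}
for every vertex $v$, and for every set $Z$ of the form $Z(v,j)$ in a pattern of round $t$ or later. This is trivial for $t=0$.

Suppose that~\eqref{eqn:invariant} holds for some $t<T$. Since $t\xi\le\eta p_t$, Lemma~\ref{lem:matching} applies with $E'=E_t$ and $p=p_t$ to each colour $i$ of round $t$. Draw the resulting matchings $M_i$ independently. An edge that lies in some $M_i$ receives one such colour $i$. By~\ref{item:spread}, each $e\in E_t$ has $\sum_i\Pr(e\in M_i)\ge\eta(1-8\eta-\sigma(e))$. So the probability $c(e)$ that $e$ is coloured satisfies
\[
c(e)\ge\eta(1-9\eta-\sigma(e)).
\]
If $c(e)<\eta$ and $e$ is not coloured, set $e$ aside with probability $(\eta-c(e))/(1-c(e))$, using an independent coin. The edges of $E_t$ that are neither coloured nor set aside form $E_{t+1}$. Thus $e$ stays in $E_{t+1}$ with probability at most $1-\eta$, and is set aside with probability at most $\eta(9\eta+\sigma(e))$.

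We apply~\eqref{eqn:read}, with the matchings $M_i$ and the coins as the independent variables. Each $M_i$ can affect at most $K$ edges at a given vertex $v$. So neither $\deg_{E_{t+1}}(v)$ nor the number of edges set aside at $v$ exceeds its mean by more than $\xi d$, except with probability $\exp(-\Omega(d/K))$. If $Z=Z(v,j)$ belongs to a pattern of a later round, then its edges have distinct leaves in $N(v)$. By~\ref{item:overlap}, each $M_i$ can affect at most $\log d$ of them. So $|E_{t+1}\cap Z|$ exceeds its mean by at most $\xi K$, except with probability $\exp(-\Omega(K/\log d))$.

By the last assertion of Lemma~\ref{lem:matching}, each of these bad events depends on $d^{O(\ell)}$ others, and the Local Lemma lets us avoid them all. Then~\eqref{eqn:invariant} holds for $t+1$. Moreover, since $\deg_{E_t}(v)\le2p_td$, the number of edges set aside at any vertex in round $t$ is at most $(18\eta^2p_t+\eta^3+\xi)d$.

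Over all rounds, at most $20\eta d$ edges are set aside at each vertex, and at most $2\eta d$ more remain in $E_T$. Each uncoloured edge therefore conflicts with fewer than $2d\cdot22\eta d$ uncoloured edges. Colouring these greedily with new colours, we conclude that
\[
\chi'_s(G)\le d^2+T+\lceil44\eta d^2\rceil\le(1+45\eta)d^2 .\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

For a graph $H$, let $c(H)$ be the limit superior, as $d\to\infty$, of the largest value of $\chi'_s(G)/d^2$ over $H$-free graphs $G$ of maximum degree at most $d$. Together with~\cite{Vu02} and~\cite{Wan26}, Theorem~\ref{thm:H} separates three regimes. If $H$ is bipartite, then $c(H)=0$. If $H$ is not bipartite but lies in a blow-up of $C_5$, then $1\le c(H)\le1.24$. For all other $H$, $1.25\le c(H)\le1.3332$. By Theorem~\ref{thm:long}, $c(C_\ell)\to1$ as $\ell\to\infty$ through odd values. We leave the following questions.
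\begin{enumerate}
\renewcommand{\theenumi}{{\rm\arabic{enumi}.}}
\item Is $c(C_\ell)=1$ for some odd $\ell$? Mahdian's conjecture predicts this for $\ell=5$.
\item Let $G$ be any graph of maximum degree at most $d$, and let $F$ be a set of $O(d^2)$ edges, all but $o(d^4)$ pairs of which conflict. With degrees taken in $L(G)^2$, is it true that
\[
\sum_{e\in F}\frac{1}{\frac52d^2-\deg e}\le1+o(1)?
\]
\item Is there an analogue of Theorem~\ref{thm:long} for the chromatic number of $L(G)^t$ when $t\ge3$, with $d^t$ in place of $d^2$?
\end{enumerate}

Lemma~\ref{lem:colour} alone cannot answer the first question. Blow up a path on four vertices into parts of size $d/2$, and attach trees so that all vertices within distance $1$ of the blow-up have degree $d$. The edges of the blow-up conflict pairwise, and for $k=(1+o(1))d^2$ their total weight is $4/3+o(1)$.

In the second question, the blow-up of $C_5$ gives equality. By Lemma~\ref{lem:colour}, a positive answer would imply the bound $(1.25+o(1))d^2$ for all graphs. Thus the asymptotic form of the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture reduces to a weighted version of the clique problem solved in~\cite{LQYS26}.

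As for the third question, the coefficient $1$ would be best possible, by the bipartite constructions of Cames van Batenburg and Korsky~\cite{CaKo26}.

\end{document}
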